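\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\ii}{\mathcal I}
\newcommand{\jj}{\mathcal J}
\newcommand{\aaa}{\mathcal A}
\newcommand{\pp}{\mathcal P}
\newcommand{\qq}{\mathcal Q}
\newcommand{\mm}{\mathcal M}
\newcommand{\HH}{\mathrm H}
\newcommand{\hoo}{\mathcal{H}om}
\newcommand{\rhoo}{\mathcal{RH}om}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}
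\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{Quantized analytic cycles which are zero loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grivaux proved that a quantized analytic cycle has trivial cycle class if it is cut out by a transverse section of a vector bundle compatible with the quantization. We remove the compatibility hypothesis and study the converse. A quantized cycle is a zero locus in its second neighbourhood if and only if two equations, one linear and one quadratic, have a common solution in a first cohomology group. The class of any zero locus is an explicit Jacobian built from this solution. Triviality of the class does not imply that a solution exists, and in general no neighbourhood of fixed finite order decides whether a cycle is a formal zero locus. As an application, we determine which components of fixed loci of tori in Grassmannians are zero loci in a neighbourhood.
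\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected closed submanifold of codimension $r\ge1$ of a complex manifold $Y$, with ideal $\ii$ and normal bundle $N$. Let $X^{(k)}$ be the neighbourhood defined by $\ii^{k+1}$. A retraction $\sigma\colon X^{(1)}\to X$ makes $X$ a \emph{quantized cycle}. Developing a construction of Kashiwara, Grivaux \cite{G} attached to $(X,\sigma)$ a class $q_\sigma(X)$ in $\bigoplus_i\HH^i(X,\Lambda^iN^*)$, which is the Todd class when $X$ is the diagonal of $X\times X$. Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 1.3]{G}}]\label{old}
Assume that
\begin{enumerate}
\item $E$ is a holomorphic vector bundle of rank $r$ on $Y$;
\item $X$ is the zero set of a transverse section of $E$;
\item $E|_{X^{(1)}}$ is isomorphic to $\sigma^*N$.
\end{enumerate}
Then $q_\sigma(X)=1$.
\end{theorem}

We call $X$ a \emph{zero locus} if (1) and (2) can be satisfied. Hypothesis (3) is a serious restriction: the diagonal of $\PP^n$ is a zero locus, although its class is not $1$. Thus Theorem \ref{old} alone does not show that a given cycle fails to be a zero locus. Neither does the first order obstruction of Arinkin and C\u{a}ld\u{a}raru \cite{AC}, which vanishes for all quantized cycles. Yu \cite{Yu} and Calaque and Grivaux \cite{CG} have since computed $q_\sigma(X)$ for \emph{tame} cycles, that is, when $\sigma^*N$ extends to $X^{(2)}$. We shall see that zero loci need not be tame.

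\medskip
Our aim is to recognize zero loci among all quantized cycles and to compute their classes. We say that $X$ is a \emph{zero locus to order $k$} if some vector bundle $E$ of rank $r$ on $X^{(k)}$ has a section whose components generate $\ii/\ii^{k+1}$. The differential of the section identifies $E|_X$ with $N$. The difference between $E|_{X^{(1)}}$ and $\sigma^*N$ is then a class
\[
\beta\in\HH^1(X,N^*\otimes\End N),
\]
and hypothesis (3) means that $\beta=0$. The second neighbourhood provides two more classes
\[
t_\sigma\in\HH^1(X,\Sym^2N^*\otimes N),\qquad b_\sigma\in\HH^2(X,\Sym^2N^*\otimes\End N).
\]
They are the obstructions to splitting $\ii/\ii^3\to N^*$ over $\oo_X$ and to extending $\sigma^*N$ to $X^{(2)}$. We regard $\Sym^kN^*$ as the bundle of homogeneous polynomials in a variable $x\in N$, and take cup products in the order in which the classes are written.

\begin{theorem}\label{A}
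A quantized cycle $(X,\sigma)$ is a zero locus to order two if and only if there is a class $\beta$ in $\HH^1(X,N^*\otimes\End N)$ such that
\begin{align}
\beta(x)\,x&=t_\sigma(x)&&\text{in }\HH^1(X,\Sym^2N^*\otimes N),\tag{L}\label{L}\\
\beta(x)\beta(x)+\beta(t_\sigma(x))+b_\sigma(x)&=0&&\text{in }\HH^2(X,\Sym^2N^*\otimes\End N).\tag{Q}\label{Q}
\end{align}
The solutions are exactly the classes of the bundles which cut out $X$ in $X^{(2)}$.
\end{theorem}

The same class $\beta$ computes $q_\sigma(X)$, provided that products are now taken in the exterior algebra. Write $B$ for $\beta$ viewed in the algebra $\bigoplus_i\HH^i(X,\Lambda^iN^*\otimes\End N)$, let $\theta\in\HH^0(X,N^*\otimes N)$ be the identity, and put
\[
\varphi=\frac{e^B-1}{B}\,\theta\ \in\ \bigoplus_i\HH^i(X,\Lambda^{i+1}N^*\otimes N).
\]
Interior product gives a map $\Lambda^{i+1}N^*\otimes N\to\Lambda^iN^*\otimes\End N$. The image of $\varphi$ is denoted by $\partial\varphi/\partial\theta$.

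\begin{theorem}\label{B}
Let $(X,\sigma)$ be a quantized cycle satisfying hypotheses \emph{(1)} and \emph{(2)} of Theorem \ref{old} in a neighbourhood of $X$. Then
\[
q_\sigma(X)=e^{\tr B}\,\det\Bigl(\frac{\partial\varphi}{\partial\theta}\Bigr)^{-1}.
\]
\end{theorem}

Theorem \ref{old} is the case $B=0$, and the formula of \cite[\S5.1]{G} for divisors is the case $r=1$.

\medskip
We next go beyond order two. We call $X$ a \emph{formal zero locus} if it is cut out in all the $X^{(k)}$ by compatible bundles and sections. Let $L_k$ be the kernel of the product map $\Sym^kN^*\otimes N^*\to\Sym^{k+1}N^*$.

\begin{theorem}\label{C}\leavevmode
\begin{enumerate}
\item If $X$ is a zero locus to order $k_0$ and $\HH^2(X,N\otimes L_k)=0$ for all $k>k_0$, then $X$ is a formal zero locus. This vanishing holds for some $k_0$, depending only on $X$ and $N$, when $X$ is projective and either $N^*$ is ample, or $N$ is ample and $\dim X\ne2$.
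\item For every $k\ge2$ there is a quantized cycle with
\[
X=\PP^3,\qquad N=\Sym^2T_X\oplus\oo_X,\qquad q_\sigma(X)=1,
\]
which is a zero locus to order $k-1$ with $\beta=0$, but is not a zero locus to order $k$.
\end{enumerate}
\end{theorem}

Hence the converse of Theorem \ref{old} fails already at order two, and ampleness in (1) cannot be replaced by global generation. These statements concern infinitesimal neighbourhoods; we give no general criterion for the convergence of a formal solution. In the following family, however, Theorem \ref{A} settles the problem in an actual neighbourhood.

\begin{theorem}\label{D}
Let $V=V_1\oplus\dots\oplus V_m$, and embed $X=\prod_i\Gr(s_i,V_i)$ in $Y=\Gr(\sum_i s_i,V)$ by direct sum. Assume that $X\ne Y$. The following are equivalent:
\begin{enumerate}
\item $X$ is a zero locus to order two.
\item $X$ is a zero locus in a Zariski open neighbourhood.
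\item Either $X$ has at most one factor of positive dimension; or all such factors are projective lines; or there are exactly two of them, both equal to $\Gr(1,3)$ or both equal to $\Gr(2,3)$.
\end{enumerate}
If no factor is a point, these conditions hold if and only if $X$ is a zero locus in $Y$.
\end{theorem}

Let us mention the related work from which we have borrowed. Under the dictionary between quantized cycles and reductive pairs of Lie algebras \cite{CG}, equations \eqref{L} and \eqref{Q} correspond to Nomizu's conditions \cite{N} for an invariant connection to be torsion free and flat. A quadratic equation of the same kind on the tangent bundle appears in Kapranov's theory of noncommutative thickenings \cite[Theorem 4.5.3]{K}. The global problem for diagonals was studied by Pragacz, Srinivas and Pati \cite{PSP}. Part (1) of Theorem \ref{C} adapts the obstruction theory of Griffiths \cite{Gri} for extending bundles. The sections used for the existence part of Theorem \ref{D} are known; see \cite{Ku} for products of lines.

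\medskip
The article is organized as follows. In \S\ref{prelim} we define the classes $\beta$, $t_\sigma$ and $b_\sigma$, and rewrite the Atiyah--Kashiwara complexes in a form suited to computation. Theorems \ref{A} and \ref{C} are proved in \S\ref{finite}, Theorem \ref{B} in \S\ref{class}, and Theorem \ref{D} in \S\ref{grass}.

\section{Preliminary constructions}\label{prelim}

\subsection{The first two neighbourhoods}

We use a covering $(U_i)$ of $X$ by small Stein open sets. Transition matrices act on coordinate columns by $v_i=g_{ij}v_j$, and a \v Cech cochain is written in the frame given by its first index. The Atiyah class $\at(F)$ of a bundle $F$ is represented by $dg_{ij}\,g_{ij}^{-1}$.

Let $(X,\sigma)$ be a quantized cycle. Every $\oo_{X^{(1)}}$-module is an $\oo_X$-module through $\sigma$. Let $g_{ij}$ be the transition matrices of $N$. A locally free extension of $N$ to $X^{(1)}$ has transition matrices $(1+\beta_{ij})\,\sigma^*g_{ij}$, where $(\beta_{ij})$ is a cocycle with values in $N^*\otimes\End N$. Its class $\beta$ determines the extension. Since automorphisms of $N$ lift to $\sigma^*N$, the extension is isomorphic to $\sigma^*N$ as a vector bundle if and only if $\beta=0$.

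\begin{definition}\label{tb}
Choose $\oo_X$-linear splittings $\tau_i\colon N^*\to\ii/\ii^3$ on $U_i$ of the sequence
\[
0\longrightarrow\Sym^2N^*\longrightarrow\ii/\ii^3\longrightarrow N^*\longrightarrow0,
\]
and lifts $\tilde g_{ij}$ of the matrices $\sigma^*g_{ij}$ to $X^{(2)}$. The classes $t_\sigma$ and $b_\sigma$ are those of the cocycles
\[
t_{ij}=\tau_i-\tau_j,\qquad b_{ijk}=\tilde g_{ij}\,\tilde g_{jk}\,\tilde g_{ik}^{-1}-1.
\]
\end{definition}

The following standard lemma computes obstructions such as $b_\sigma$. Let $R$ be a local Artinian $\C$-algebra and $X_R=X\times\Spec R$. Let $W$ be a complex space over $R$ with reduction $X$, and let $Z\subset W$ be defined by an ideal $\jj$ of square zero. Let $\rho\colon Z\to X_R$ be an $R$-morphism which is the identity on $X$. It has local extensions $\rho_i$ to $W$, and the derivations $\eta_{ij}=\rho_j^*-\rho_i^*$ define a class $\eta\in\HH^1(X,\jj\otimes T_X)$.

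\begin{lemma}\label{obs}
For any vector bundle $F$ on $X_R$, the obstruction to extending $\rho^*F$ to $W$ is the contraction $\eta\lrcorner\at(F)$, where the Atiyah class is taken relative to $R$.
\end{lemma}

\begin{proof}
Lift the transition matrices $f_{ij}$ of $F$ to $\tilde f_{ij}=\rho_i^*f_{ij}$. Then $\tilde f_{jk}=\rho_i^*f_{jk}+\eta_{ij}(f_{jk})$, whence
\[
\tilde f_{ij}\tilde f_{jk}\tilde f_{ik}^{-1}-1=f_{ij}\,\bigl(\eta_{ij}(f_{jk})f_{jk}^{-1}\bigr)\,f_{ij}^{-1}.\qedhere
\]
\end{proof}

In particular $b_\sigma=\eta_\sigma\lrcorner\at(N)$, where $\eta_\sigma\in\HH^1(X,\Sym^2N^*\otimes T_X)$ is the obstruction to extending $\sigma$ to $X^{(2)}$.

\subsection{Atiyah--Kashiwara complexes}\label{AK}

Let $\Lambda=\bigoplus_i\Lambda^iN^*[i]$. A local frame of $N^*$ gives generators $x^1,\dots,x^r$ of the ideal of $X$ in $X^{(1)}$, and generators $\theta^1,\dots,\theta^r$ of $\Lambda$, of degree $-1$. The columns $x$ and $\theta$ are globally defined elements with values in $N$. Let $\mathsf e$ be the derivation of $\Lambda$ which multiplies $\Lambda^iN^*$ by $i$. We write $[f]_r$ for the component of $f$ in $\Lambda^rN^*$.

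Adjoin an odd variable $\varepsilon$ of degree $1$, and let $g$ be a module generator of degree $-1$. With the Koszul sign rule, put
\begin{equation}\label{PQ}
\begin{aligned}
\pp&=\Lambda\oplus\varepsilon\Lambda^{\ge1}\subset\Lambda[\varepsilon],&\qquad df&=\varepsilon\,\mathsf e f,\\
\qq&=\Lambda[\varepsilon]\,g\,/\,(\Lambda^rN^*)\,g,&d(fg)&=\varepsilon\,(\mathsf e f-rf)\,g.
\end{aligned}
\end{equation}
Then $\pp$ is a commutative dg-algebra over $\oo_{X^{(1)}}$, with $x^a$ acting as $\varepsilon\theta^a$, and $\qq$ is a dg-module over $\pp$.

These are the Atiyah--Kashiwara complex of $(X,\sigma)$ and its dual. Indeed, in \cite[\S\S2.2, 3.1]{G} their terms consist of pairs $(u,v)\in\Lambda^kN^*\oplus\Lambda^{k-1}N^*$. A section $x^a$ sends such a pair to $(x^a\wedge v,0)$, and the two differentials send it to $((k-1)v,0)$ and $((k-1-r)v,0)$ respectively. We obtain \eqref{PQ} by writing $(u,v)=\varepsilon u+v$.

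The complex $\qq$ is a resolution of its subcomplex $(\Lambda^rN^*)\varepsilon g\simeq\det N^*[r]$. The subcomplex killed by $\ii$ is
\[
\hoo_{\oo_Y}(\oo_X,\qq)=\Lambda\,\varepsilon g\simeq\Lambda.
\]

\section{Zero loci to finite order}\label{finite}

\subsection{The criterion at order two}

\begin{proof}[Proof of Theorem \ref{A}]
Keep the notation of Definition \ref{tb}. An arbitrary lift of $g_{ij}$ to $X^{(2)}$ can be written
\[
G_{ij}=(1+\tau_i\beta_{ij}+c_{ij})\,\tilde g_{ij},
\]
where $\beta_{ij}$ has entries in $N^*$ and $c_{ij}$ has entries in $\Sym^2N^*$. On matrices with entries in $\ii/\ii^3$, multiplication by $\tilde g_{ij}$ is multiplication by $\sigma^*g_{ij}$, so it commutes with the splittings. Therefore
\begin{multline*}
G_{ij}G_{jk}\,\tilde g_{ik}^{-1}=1+\tau_i(\beta_{ij}+\beta_{jk})+\beta_{ij}(x)\beta_{jk}(x)\\
-\beta_{jk}(t_{ij}(x))+b_{ijk}(x)+c_{ij}+c_{jk}.
\end{multline*}
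Thus $(G_{ij})$ defines a vector bundle $E$ if and only if $(\beta_{ij})$ is a cocycle and
\begin{equation}\label{c1}
\beta_{ij}(x)\beta_{jk}(x)-\beta_{jk}(t_{ij}(x))+b_{ijk}(x)=c_{ik}-c_{ij}-c_{jk}.
\end{equation}
By graded commutativity of the cup product, $-\beta_{jk}(t_{ij}(x))$ is cohomologous to $\beta_{ij}(t_{jk}(x))$. So \eqref{c1} can be solved for $(c_{ij})$ exactly when \eqref{Q} holds.

A section of $E$ which vanishes on $X$ and whose differential is $\id_N$ is given locally by $s_i=\tau_i(\id_N)+u_i$, with $u_i$ in $\Sym^2N^*\otimes N$. We have
\[
G_{ij}s_j=\tau_j(\id_N)+u_j+\beta_{ij}(x)\,x.
\]
The $s_i$ glue if and only if $\beta_{ij}(x)x-t_{ij}(x)=u_i-u_j$. This equation does not involve $c_{ij}$, and it can be solved for $(u_i)$ exactly when \eqref{L} holds. Finally, every bundle with a section cutting out $X$ in $X^{(2)}$ is of this form, once $E|_X$ is identified with $N$ by the differential of the section.
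\end{proof}

\begin{remark}
The class $\beta=0$ is a solution if and only if $t_\sigma=0$ and $b_\sigma=0$. This is the exact content at order two of the three hypotheses of Theorem \ref{old}.
\end{remark}

\subsection{Higher orders}

No retraction is needed in this subsection.

\begin{definition}
A \emph{$k$-presentation} of $X$ is a vector bundle $F$ of rank $r$ on $X^{(k)}$ together with a surjection $F\to\ii/\ii^{k+2}$.
\end{definition}

\begin{proposition}\label{pres}
Let $k\ge1$.
\begin{enumerate}
\item Every $(k-1)$-presentation defines a class in $\HH^2(X,N\otimes L_k)$, which vanishes if and only if it extends to a $k$-presentation.
\item $X$ has a $k$-presentation if and only if it is a zero locus to order $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Locally, a $(k-1)$-presentation is a system of $r$ generators of $\ii/\ii^{k+1}$, and an extension is a lift of this system to $\ii/\ii^{k+2}$. Two lifts differ by elements of $\Sym^{k+1}N^*$. As $\Sym^kN^*\otimes N^*\to\Sym^{k+1}N^*$ is onto, they are related by a matrix $1+c$, where $c$ has entries in $\Sym^kN^*$. The matrices $1+c$ fixing a given lift form the sheaf $\hoo(N^*,L_k)$.

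Choose local extensions and isomorphisms between them on double intersections. Their composites on triple intersections form a $2$-cocycle with values in $N\otimes L_k$. It is a coboundary if and only if the isomorphisms can be corrected so that the local extensions glue.

(2) The dual of a $k$-presentation cuts out $X$ in $X^{(k)}$. Conversely, suppose that $E$ cuts out $X$ in $X^{(k)}$. The surjection $E^*\to\ii/\ii^{k+1}$ factors through $E^*|_{X^{(k-1)}}$ and gives a $(k-1)$-presentation. The image of its class in $\HH^2(X,N\otimes\Sym^kN^*\otimes N^*)$ is the obstruction to extending $E^*|_{X^{(k-1)}}$ as a bundle, which is zero. Since $L_k$ is a direct summand of $\Sym^kN^*\otimes N^*$, the class itself is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} \emph{(1)}]
The first assertion follows by induction from Proposition \ref{pres}. The group $\HH^2(X,N\otimes L_k)$ is a summand of $\HH^2(X,\Sym^kN^*\otimes\End N)$. Recall that if $F$ is ample and $\mathcal G$ is coherent, then $\Sym^kF\otimes\mathcal G$ has no higher cohomology for large $k$ \cite{H}. This gives the vanishing when $N^*$ is ample. By Serre duality it also gives it when $N$ is ample and $\dim X\ge3$. The case $\dim X\le1$ is clear.
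\end{proof}

\subsection{Failure of the converse}

Let $X=\PP^3$, with tangent bundle $T$, and embed $X$ in $M=\PP^9$ by the Veronese map. The normal bundle is $N_0=\Sym^2T$. Let $\eta_0\in\HH^1(X,N_0^*\otimes T)$ be the obstruction to retracting the first neighbourhood of $X$ in $M$. Up to sign, it is the class of the normal sequence.

\begin{lemma}\label{ver}\leavevmode
\begin{enumerate}
\item $N_0^*$ has no cohomology, and $\HH^1(X,N_0)=\HH^1(X,N_0^*\otimes\End N_0)=0$.
\item The class $\eta_0\lrcorner\at(N_0)$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=T(-1)$, and attach to the Schur power $\Sigma^\lambda Q\otimes\oo(-a)$ the weight $(\lambda_1,\lambda_2,\lambda_3,a)$. By Bott's theorem \cite{Bo}, this bundle has no cohomology if the sum of its weight and $(3,2,1,0)$ has a repeated entry. Its first cohomology is nonzero if and only if $(\lambda_1,\lambda_2,a-1,\lambda_3+1)$ is nonincreasing, and is then the irreducible representation with this highest weight.

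(1) The weights of $N_0^*$ and $N_0$ are $(0,0,-2,2)$ and $(2,0,0,-2)$, which gives the first two claims. By Pieri's rule, every summand of $N_0^*\otimes N_0^*\otimes N_0$ has $a=2$ and $\lambda_2\le0$, which gives the third.

(2) The bundle $N_0^*\otimes T$ is the sum of $\Omega^1_X$ and of the bundle of weight $(1,0,-2,1)$. Hence the $\mathrm{SL}_4$-invariant part of its first cohomology is a line. This line contains $\eta_0$ and the symmetric class $\at(T)$. Moreover $\eta_0\neq0$, because $T_M|_X$ is a quotient of $\oo(2)^{\oplus10}$ and $\Hom(\oo(2),T)=0$. So $\eta_0$ is a nonzero multiple of $\at(T)$.

It follows that a contraction of $\eta_0\lrcorner\at(T)$ is a nonzero multiple of $\tr(\at(T)^2)$ in $\HH^2(X,\Omega^2_X)$. This class is nonzero since $\mathrm{ch}_2(T)\ne0$. Finally, $\at(N_0)$ is the image of $\at(T)$ under the split injection $\End T\to\End(\Sym^2T)$.
\end{proof}

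\begin{proof}[Proof of Theorem \ref{C} \emph{(2)}]
Put $m=k-1$. Let $Y\to\C$ be the deformation of $M$ to the normal bundle of $X$, pulled back by $w\mapsto w^m$. If $(u,z)$ are local coordinates on $M$ with $X=\{z=0\}$, then $Y$ has coordinates $(u,y,w)$ with $z=w^my$. Embed $X$ in $Y$ as $\{y=w=0\}$. Its normal bundle is $N=N_0\oplus\oo_X$. The changes of coordinates have the form
\begin{equation}\label{coord}
u'=U_0(u)+w^mU_1(u)\,y+w^{2m}O(y^2),\qquad y'=A(u)\,y+w^mO(y^2),
\end{equation}
where the terms $U_1$ represent $\pm\eta_0$. Modulo $\ii^{m+1}$, these are the changes of coordinates of the total space of $N$. This provides a retraction $\sigma$, and the tautological section shows that $X$ is a zero locus to order $m$ with $\beta=0$.

The group $\C^*$ acts on $Y$, with weight $1$ on $w$ and weight $-m$ on $y$. It fixes $X$ pointwise and preserves $\sigma$, so it fixes $q_\sigma(X)$. For $i>0$, the part of weight zero of $\Lambda^iN^*$ vanishes unless $m=1$ and $i=2$, in which case it is $N_0^*$. By Lemma \ref{ver} (1), $q_\sigma(X)=1$.

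It remains to show that $N$ has no locally free extension $E$ to $X^{(m+1)}$. Suppose that it has one, and put $R=\C[w]/(w^{m+1})$. The subspace $W$ defined by $(y)^2+(w^{m+1})$ is contained in $X^{(m+1)}$. It is a thickening of $X_R$ with ideal $N_0^*\otimes R$ of square zero, and its class is $\pm w^m\eta_0$ by \eqref{coord}.

Since $\HH^1(X,N)=\HH^1(X,N^*)=0$, the maps $\oo_X\to N\to\oo_X$ lift to $E|_{X_R}$. Therefore $E|_{X_R}=F\oplus\oo_{X_R}$, where $F$ is a deformation of $N_0$. The Atiyah class of this sum is block diagonal, and the sum extends to $W$. So Lemma \ref{obs} gives $w^m\eta_0\lrcorner\at(F)=0$. This class is the image of $\eta_0\lrcorner\at(N_0)$ under the map
\[
w^m\colon\HH^2(X,N_0^*\otimes\End N_0)\longrightarrow\HH^2(X,N_0^*\otimes\End F).
\]
The map is injective by Lemma \ref{ver} (1), because $\End F/w^m\End F$ is an iterated extension of copies of $\End N_0$. This contradicts Lemma \ref{ver} (2).
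\end{proof}

\section{The cycle class of a zero locus}\label{class}

\subsection{Reduction to the Koszul complex}\label{red}

We recall the definition of $q_\sigma(X)$ from \cite[\S\S4.1, 5.1]{G}. Put $\omega=\det N[-r]$, so that $\qq\otimes_{\oo_X}\omega$ is a resolution of $\oo_X$. The dual HKR theorem states that the natural map
\[
\Lambda\otimes\omega=\hoo_{\oo_Y}(\oo_X,\qq\otimes\omega)\longrightarrow\rhoo_{\oo_Y}(\oo_X,\qq\otimes\omega)
\]
is an isomorphism, the functor being derived in its second argument. The class $q_\sigma(X)$ is obtained by tensoring the morphism
\begin{equation}\label{def}
\omega\simeq\rhoo_{\oo_Y}(\oo_X,\oo_Y)\longrightarrow\rhoo_{\oo_Y}(\oo_X,\oo_X)\simeq\Lambda\otimes\omega
\end{equation}
with $\omega^{-1}$. Its component of degree zero is $1$.

We compute with the Dolbeault algebra $\aaa=\aaa_X^{0,\bullet}$ and the Koszul sign rule, so that $\bigoplus_i\HH^i(X,\Lambda^iN^*)$ is the cohomology in degree zero of $\Gamma(X,\aaa\otimes\Lambda)$. A change of conventions multiplies the $i$-th component of $q_\sigma(X)$ by a sign depending only on $i$ and $r$. Remark \ref{norm} checks that ours give the Todd class for the diagonal, as in \cite{G}.

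Shrink $Y$ so that $X$ is cut out by a transverse section of $E$, and let $K$ be the Koszul resolution of $\oo_X$. Put
\[
\mm=(\qq\otimes_{\oo_X}\det N)\otimes_{\oo_Y}\det E^*.
\]
This is $\qq$ twisted by a line bundle on $X^{(1)}$ which is trivialized on $X$. Hence $\mm$ is again a resolution of $\det N^*[r]$, and $\hoo_{\oo_Y}(\oo_X,\mm)=\Lambda$. Tensor \eqref{def} over $\oo_Y$ with $\det E^*[r]$, and take the image of $1$ in hypercohomology. We obtain the following description.

\begin{lemma}\label{kos}
Up to an overall sign, the map $\Lambda=\hoo_{\oo_Y}(\oo_X,\mm)\to\hoo_{\oo_Y}(K,\mm)$ sends $q_\sigma(X)$ to the hypercohomology class of the morphism
\[
u\colon K\longrightarrow\det E^*[r]\longrightarrow\det N^*[r]\longrightarrow\mm.
\]
\end{lemma}

\subsection{The Jacobian formula}

We shall use Berezin's formula for a change of odd variables \cite{Be}. Let $A$ be a supercommutative $\C$-algebra, and let $\varphi^1,\dots,\varphi^r$ be odd elements of $A[\theta^1,\dots,\theta^r]$ with $\varphi^a\equiv\theta^a$ modulo terms of degree at least two in $\theta$. Then for every $f$,
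\begin{equation}\label{ber}
\bigl[f(\varphi)\,\det(\partial\varphi/\partial\theta)^{-1}\bigr]_r=[f]_r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
The complex $\hoo_{\oo_Y}(K,\mm)$ depends only on $K|_{X^{(1)}}$, and is a complex of vector bundles on $X$ through $\sigma$. We tensor $\Lambda$, $\pp$, $\mm$ and $K|_{X^{(1)}}$ with $\aaa$ over $\oo_X$, keeping the same notation.

A smooth splitting of $E|_{X^{(1)}}\to N$ identifies $E|_{X^{(1)}}$ smoothly with $\sigma^*N$, and the section with $x$. The algebra $K|_{X^{(1)}}$ is then generated by a column $\xi$ of variables of degree $-1$, with
\[
d\xi=x-\Bigl(\sum_ax^a\beta_a\Bigr)\xi.
\]
Here $\sum_ax^a\beta_a$ is a closed $(0,1)$-form representing $\beta$; this fixes the sign of the Dolbeault isomorphism. Put $B=\sum_a\theta^a\beta_a$ and $\delta=\tr B$. The entries of $B$ have degree zero, and $\mathsf eB=B$. Extension of scalars gives
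\[
\hoo(K,\mm)=\hoo_\pp(\pp[\xi],\mm),\qquad d\xi=\varepsilon\theta-\varepsilon B\xi.
\]
The twist by $\det E^*$ changes the differential of $\qq$ into that of $\mm$:
\[
d(fg)=(\bar\partial f)g+\varepsilon\,(\mathsf ef-rf-\delta f)\,g.
\]

We construct two morphisms of complexes. First, for $\varphi=\sum_{k\ge0}B^k\theta/(k+1)!$ we have
\[
d\varphi=\varepsilon\sum_{k\ge0}\frac{B^k\theta}{k!}=\varepsilon e^B\theta,\qquad
d(e^B\xi)=\varepsilon Be^B\xi+e^B(\varepsilon\theta-\varepsilon B\xi)=\varepsilon e^B\theta.
\]
Thus $\theta\mapsto\varphi-e^B\xi$ defines a morphism $\psi\colon\Lambda\to\pp[\xi]$ of dg-algebras over $\aaa$. Second, define
\[
I\colon\mm\longrightarrow\aaa\otimes\det N^*[r],\qquad I(f\varepsilon g+f'g)=[fe^{-\delta}]_r\qquad(f,f'\in\Lambda).
\]
This is a morphism of complexes, since
\[
\bigl[e^{-\delta}(\mathsf e-r-\delta)f'\bigr]_r=\bigl[(\mathsf e-r)(e^{-\delta}f')\bigr]_r=0.
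\]
Both morphisms are independent of the frame. They give a morphism of complexes
\[
\Theta\colon\hoo_\pp(\pp[\xi],\mm)\longrightarrow\hoo_\aaa(\Lambda,\aaa\otimes\det N^*[r]),\qquad v\longmapsto I\circ v\circ\psi.
\]

We apply $\Theta$ to the two classes in Lemma \ref{kos}. The map $u$ sends $\xi^1\cdots\xi^r$ to $\theta^1\cdots\theta^r\varepsilon g$, and the other monomials in $\xi$ to zero. Its image is killed by the $\theta^a$, and $\psi(\theta)\equiv-\xi$ modulo the $\theta^a$. Hence
\[
\Theta(u)(f)=(-1)^r[f]_r.
\]
Let $q$ be a form representing $q_\sigma(X)$. Its image $v_q$ in $\hoo_\pp(\pp[\xi],\mm)$ sends $1$ to $q\varepsilon g$, and the other monomials in $\xi$ to zero. Hence
\[
\Theta(v_q)(f)=[f(\varphi)\,q\,e^{-\delta}]_r.
\]
By Lemma \ref{kos} and \eqref{ber}, the functionals
\[
f\longmapsto[f(\varphi)\,qe^{-\delta}]_r\qquad\text{and}\qquad f\longmapsto\pm\bigl[f(\varphi)\det(\partial\varphi/\partial\theta)^{-1}\bigr]_r
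\]
are cohomologous. Now $f\mapsto f(\varphi)$ is an automorphism of $(\Lambda,\bar\partial)$, and $(f,f')\mapsto[ff']_r$ is a perfect pairing. So $qe^{-\delta}$ is cohomologous to $\pm\det(\partial\varphi/\partial\theta)^{-1}$. The components of degree zero show that the sign is $+$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{B}, let $\delta=\tr\beta\in\HH^1(X,N^*)$ be the class of $\det E|_{X^{(1)}}\otimes\sigma^*\det N^*$.
\begin{enumerate}
\item The component of $q_\sigma(X)e^{-\delta}$ in $\HH^r(X,\det N^*)$ vanishes.
\item If the image of $\beta$ in $\HH^1(X,\Lambda^2N^*\otimes N)$ is zero, in particular if this group is zero, then $q_\sigma(X)=e^\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $f=1$ in \eqref{ber}. In case (2) we have $B\theta=0$ in cohomology, so that $\varphi=\theta$.
\end{proof}

\begin{remark}\label{norm}
The diagonal of $\PP^r$ is cut out by a section of $E=T(-1)\boxtimes\oo(1)$. For $\sigma=\pr_1$ we get $B=h\cdot\id$, where $h=\sum_a\theta^ah_a$ is the hyperplane class. So $\varphi=F(h)\theta$ with $F(h)=(e^h-1)/h$. Then $\partial\varphi/\partial\theta=F+F'C$, where the matrix $C=(h_c\theta^a)$ satisfies $\tr C^k=-h^k$ for $k\ge1$. The determinant is $F^r(1+hF'/F)^{-1}=F^{r+1}e^{-h}$, and Theorem \ref{B} gives
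\[
q_\sigma=\Bigl(\frac{h}{1-e^{-h}}\Bigr)^{r+1}.
\]
This is the Todd class. Its components of degree $0,\dots,r$ are all nonzero, because the Hilbert polynomial of $\PP^r$ has positive coefficients. This example therefore determines all the signs mentioned in \S\ref{red}.
\end{remark}

\section{Products of Grassmannians}\label{grass}

We use the notation of Theorem \ref{D}. Let $S_i$ and $Q_i$ be the tautological subbundle and quotient bundle on $X_i=\Gr(s_i,V_i)$, of ranks $s_i$ and $p_i$. Put $n_i=s_i+p_i$ and $n=\dim V$. Then
\[
T_X=\bigoplus_i\hoo(S_i,Q_i),\qquad N=\bigoplus_{i\ne j}N_{ij},\qquad N_{ij}=\hoo(S_i,Q_j).
\]
The decomposition $T_Y|_X=T_X\oplus N$ defines a retraction $\sigma$. Write $\Omega_i=\hoo(Q_i,S_i)$, and let $e_i\in\HH^1(X_i,\Omega_i)$ be the class of the tautological sequence. When $\dim X_i>0$ it spans this group, and up to a universal sign it is the hyperplane class. A bundle is called \emph{acyclic} if all its cohomology vanishes.

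\subsection{The second neighbourhood}

\begin{lemma}\label{gr}
Up to overall signs, for $x=(x_{ij})$ in $N$,
\[
t_\sigma(x)=\sum_{i,j,l\ \mathrm{distinct}}x_{jl}\,e_j\,x_{ij},\qquad\eta_\sigma(x)=\sum_{i\ne j}x_{ji}\,e_j\,x_{ij}.
\]
\end{lemma}

\begin{proof}
Put $S=\bigoplus S_i$ and $Q=\bigoplus Q_i$. Local splittings $V_i\simeq S_i\oplus Q_i$ give a chart from the total space of $N$ to $Y$, which sends $x$ to the graph of $x\colon S\to Q$. Its differential along $X$ is the identity of $T_X\oplus N$. The chart provides a local extension of $\sigma$ and a local splitting of $\ii/\ii^3\to N^*$.

Two choices of splittings differ by an element $e$ of $\bigoplus\hoo(Q_i,S_i)$, and these differences represent $\pm\sum e_i$. The graph of $x$ for the second choice is the graph of $x(1+ex)^{-1}=x-xex+O(x^3)$ for the first. The components of $xex$ in $N$ and in $T_X$ give the two formulas.
\end{proof}

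Write $t_\sigma(x,x')$ and $b_\sigma(x,x')$ for the polarizations. Equations \eqref{L} and \eqref{Q} become
\begin{gather}
\beta(x)x'+\beta(x')x=t_\sigma(x,x'),\label{L2}\\
\beta(x)\beta(x')y+\beta(x')\beta(x)y+\beta(t_\sigma(x,x'))y+b_\sigma(x,x')y=0.\label{Q2}
\end{gather}
Letting the variables range over summands of $N$ selects components of these classes.

\begin{lemma}\label{bnz}
Assume that $X_1$ and $X_2$ have positive dimension, and restrict all classes to $X_1\times X_2\times\{\mathrm{pt}\}$. Let $x,y\in N_{12}$ and $x'\in N_{21}$.
\begin{enumerate}
\item $\tr b_\sigma(x,x')=\pm(n_1-n_2)\,e_1e_2$ in $\HH^2(\Omega_1\boxtimes\Omega_2)$.
\item If $s_1p_2\ge2$, the component of $b_\sigma(x,x')y$ in $N_{12}$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{gr}, the components of $\pm\eta_\sigma(x,x')$ are $x'e_2x$ in $T_{X_1}$ and $xe_1x'$ in $T_{X_2}$. We apply Lemma \ref{obs}. The line bundle $\det N$ has degree $n-n_i$ on $X_i$. So the trace is $\pm\bigl((n-n_1)e_2e_1+(n-n_2)e_1e_2\bigr)$, which proves (1).

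Up to an overall sign, the Atiyah class of $N_{12}$ sends $(v_1,v_2)\in T_{X_1}\oplus T_{X_2}$ and $y$ to $v_2e_2y+ye_1v_1$. Since $e_1$ and $e_2$ anticommute,
\[
\pm\,b_\sigma(x,x')y=x\,(e_1x'e_2)\,y-y\,(e_1x'e_2)\,x.
\]
Contract the $S_1$-index of the value with that of $y$, and the $Q_2$-index of the value with that of $x$. The first term gives $s_1p_2\,e_1e_2$ and the second gives $e_1e_2$. Their difference is nonzero if $s_1p_2\ge2$.
\end{proof}

We also record the vanishing results that we need.

\begin{lemma}\label{bw}
On a Grassmannian of positive dimension, with tautological bundles $S$ and $Q$ of ranks $s$ and $p$, let $M$ be one of $\oo$, $S^*$, $Q$.
\begin{enumerate}
\item $S$ and $Q^*$ are acyclic, and $\HH^0(\Omega^1\otimes M)=0$.
\item $\HH^0(S\otimes S\otimes M)=0$, unless $M=Q$, $p=1$ and $s\ge2$.
\item $\HH^0(Q^*\otimes Q^*\otimes M)=0$, unless $M=S^*$, $s=1$ and $p\ge2$.
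\item On $\Gr(1,3)$, the bundle $M(-1)$ is acyclic unless $M=S^*=\oo(1)$. The bundle $M(-2)$ is acyclic unless $M=Q$, and $Q(-2)\simeq\Omega^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bott's theorem \cite{Bo}, $S$ and $Q^*$ are acyclic, and $\Sigma^\lambda Q\otimes\Sigma^\mu S$ has nonzero sections if and only if $\lambda_p\ge\mu_1$. This gives (1), (2) and (3). For (4), use $Q(-1)\simeq Q^*$ and the acyclicity of $\oo(-1)$ and $\oo(-2)$ on $\PP^2$.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{D}, \emph{(1)}$\,\Rightarrow\,$\emph{(3)}]
Let $\beta$ be a solution of \eqref{L} and \eqref{Q}. We may assume that $X$ has at least two factors of positive dimension. Let $X_1$ and $X_2$ be any two of them.

\smallskip
\emph{Step 1: $n_1=n_2$.} Each $N_{ij}^*$ is acyclic or trivial, so $\HH^1(X,N^*)=0$ and $\tr\beta=0$. Also $\tr(\beta(x)\beta(x))=0$ by graded commutativity. The trace of \eqref{Q} thus gives $\tr b_\sigma=0$, and Lemma \ref{bnz} (1) applies.

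\smallskip
\emph{Step 2: $X_1$ and $X_2$ are both $\PP^1$, both $\Gr(1,3)$, or both $\Gr(2,3)$.} If they are not both $\PP^1$, we may number them so that $s_1p_2\ge2$. Restrict to $X_1\times X_2\times\{\mathrm{pt}\}$. Then $N$ becomes a sum of bundles $M_1\boxtimes M_2$ with $M_i\in\{\oo,S_i^*,Q_i\}$.

Take $x,y\in N_{12}$ and $x'\in N_{21}$ in \eqref{Q2}. We have $t_\sigma(x,x')=0$ by Lemma \ref{gr}. The components of $\beta(x')y$ lie in the groups $\HH^1\bigl((\Omega_1\otimes M_1)\boxtimes(\Omega_2\otimes M_2)\bigr)$, which vanish by Lemma \ref{bw} (1) and the K\"unneth formula. By Lemma \ref{bnz} (2),
\begin{equation}\label{nz}
\text{the component of $\beta(x')\beta(x)y$ in $N_{12}$ is nonzero.}
\end{equation}
So for some summand $M_1\boxtimes M_2$, both of the following groups are nonzero:
\begin{gather*}
\HH^1\bigl((S_1\otimes S_1\otimes M_1)\boxtimes(Q_2^*\otimes Q_2^*\otimes M_2)\bigr),\\
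\HH^1\bigl((Q_1^*\otimes S_1^*\otimes M_1^*)\boxtimes(S_2\otimes Q_2\otimes M_2^*)\bigr).
\end{gather*}
In the first group, one of the two factors must have a nonzero section. Replacing $V$ by $V^*$ and exchanging the indices interchanges the two cases, so we may assume that it is the factor on $X_1$. By Lemma \ref{bw} (2), we have $p_1=1$, $s_1\ge2$ and $M_1=Q_1$.

The factor on $X_1=\PP^{s_1}$ in the second group is then $T_{X_1}(-3)$. It has no sections, and its first cohomology vanishes unless $s_1=2$. Hence $X_1=\Gr(2,3)$, and $S_2\otimes Q_2\otimes M_2^*$ has a nonzero section. By Step 1, $n_2=3$. On $\Gr(1,3)$ this last bundle is one of $Q(-1)$, $Q(-2)$, $\Omega^1\otimes Q$, which have no sections. So $X_2=\Gr(2,3)$.

\smallskip
\emph{Step 3: there cannot be three planes.} After replacing $V$ by $V^*$ if necessary, suppose that $X_1$, $X_2$ and $X_3$ are all $\Gr(1,3)$. Restrict to $X_1\times X_2\times X_3\times\{\mathrm{pt}\}$. The summands of $N$ have the form $M_1\boxtimes M_2\boxtimes M_3$, where at most one factor is $\oo(1)$, at most one is $Q$, and the others are trivial. Let $\{i,j,l\}=\{1,2,3\}$. Lemma \ref{bw} and the K\"unneth formula give the following.
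\begin{enumerate}
\item[(a)] $\beta(N_{il})N_{jl}=0$. A nonzero component would require $M_i=M_j=\oo(1)$.
\item[(b)] $\beta(N_{ij})N_{il}=0$. A nonzero component would require $M_i$, $M_j$ and $M_l$ to be all nontrivial.
\item[(c)] A nonzero component of $\beta(N_{ij})N_{ij}$ requires $M_i=Q$ and $M_j=\oo(1)$. So this part of $\beta$ takes values in $N_{ji}$, and is an element $\gamma_{ij}$ of the line $\HH^1(Q_i(-2))\otimes\HH^0(\Lambda^2Q_j^*(1))$. By \eqref{nz}, $\gamma_{ij}\ne0$.
\item[(d)] For $x\in N_{jl}$ and $y\in N_{ij}$, the components of $\beta(x)y$ and $\beta(y)x$ in $N_{il}$ lie in the line $\HH^1(\Omega_j)\otimes\HH^0(\End Q_l)$. Write them as $a_{ijl}\,xe_jy$ and $a'_{ijl}\,xe_jy$. By \eqref{L2} and Lemma \ref{gr}, $a_{ijl}+a'_{ijl}=\pm1$.
\end{enumerate}
In \eqref{Q2}, take $x',y\in N_{12}$, and take $x$ in $N_{13}$ or in $N_{32}$. Lemmas \ref{gr} and \ref{obs} give $t_\sigma(x,x')=0$ and $b_\sigma(x,x')=0$. Moreover $\beta(x)y=0$ by (a) and (b). Therefore
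\[
\beta(x)\,\gamma_{12}(x',y)=0.
\]
For $x\in N_{13}$, the component in $N_{23}$ is $a_{213}\,xe_1\gamma_{12}(x',y)$. The class $xe_1\gamma_{12}(x',y)$ is nonzero, because on $X_1$ it is given by the Serre duality pairing
\[
\HH^1(Q_1^*(-1))\otimes\HH^1(Q_1(-2))\longrightarrow\HH^2(\oo(-3)).
\]
Hence $a_{213}=0$. For $x\in N_{32}$, the component in $N_{31}$ is $\pm a'_{321}\,\gamma_{12}(x',y)e_2x$. The class $\gamma_{12}(x',y)e_2x$ is an external product of nonzero classes on the three factors. Hence $a'_{321}=0$. Permuting the indices, all the $a_{ijl}$ and $a'_{ijl}$ vanish, which contradicts (d).
\end{proof}

\subsection{Construction of the sections}

\begin{proof}[End of the proof of Theorem \ref{D}]
The implication (2)$\,\Rightarrow\,$(1) is clear. Assume (3), and suppose first that no factor is a point. We show that $X$ is a zero locus in $Y$.

Suppose that all factors are lines. Choose area forms $\omega_i$ on the $V_i$ and distinct scalars $\lambda_i$. The forms $\sum\omega_i$ and $\sum\lambda_i\omega_i$ give a section of $(\Lambda^2S^*)^{\oplus2}$ on $\Gr(m,2m)$. A subspace isotropic for both is Lagrangian for the first, hence stable under $\bigoplus\lambda_i\id_{V_i}$. It is therefore a sum of lines, one in each $V_i$, so the zero set is $X$. On $N_{ij}\oplus N_{ji}$, the differential is a $2\times2$ block whose determinant is a nonzero multiple of $\lambda_i-\lambda_j$. So the section is transverse.

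Suppose that $X=\Gr(1,3)\times\Gr(1,3)$; the remaining case is dual. Choose volume forms $\phi_i$ on the $V_i$. The map $u\wedge v\mapsto(\phi_1+\phi_2)(u,v,\cdot)$ is a section of $Q^*\otimes\det S^*$ on $\Gr(2,6)$. It vanishes at a plane if and only if both projections of the plane have rank at most one, that is, exactly on $X$. At the plane spanned by $u\in V_1$ and $v\in V_2$, its differential sends $(u',v')\in Q_2\oplus Q_1$ to $\phi_1(u,v',\cdot)+\phi_2(u',v,\cdot)$. This is an isomorphism onto $Q_1^*\oplus Q_2^*$.

In general, write $V=V_+\oplus V'\oplus V_-$, where $V_+$ and $V_-$ collect the $V_i$ with $p_i=0$ and with $s_i=0$ respectively. Then $X$ lies in the Grassmannian $Y'\subset Y$ of subspaces $V_+\oplus S'$ with $S'\subset V'$. By the above, $X$ is equal to $Y'$ or is cut out in $Y'$ by a transverse section $s'$.

Let $U\subset Y$ be the open set of subspaces $S$ such that $S\to V_+$ is onto and its kernel projects injectively to $V'$. The image of this kernel defines a retraction $\rho\colon U\to Y'$, which is smooth because it is $\mathrm{GL}(V')$-equivariant. Let $\C^*$ act with weights $1$, $0$, $-1$ on $V_+$, $V'$, $V_-$. It preserves the fibres of $\rho$, and its fixed locus in $U$ is $Y'$. The vector field generating the action is thus a transverse section of $T_{U/Y'}$ with zero set $Y'$. Together with $\rho^*s'$ when $X\neq Y'$, it cuts out $X$ in $U$.
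\end{proof}

\begin{remark}
When no factor is a point, Lemma \ref{bw} (1) gives $\Hom(N,T_X)=0$, so $\sigma$ is the only retraction. For $\PP^2\times\PP^2\subset\Gr(2,6)$ we have $b_\sigma\ne0$ by Lemma \ref{bnz} (2). This zero locus is therefore not tame, and satisfies hypothesis (3) of Theorem \ref{old} for no choice of retraction or bundle. It lies outside the scope of Theorem \ref{old} and of the formulas of \cite{Yu,CG}, whereas Theorem \ref{B} applies to it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} D. Arinkin and A. C\u{a}ld\u{a}raru, \emph{When is the self-intersection of a subvariety a fibration?}, Adv. Math. 231 (2012), 815--842.

\bibitem{Be} F. A. Berezin, \emph{Introduction to Superanalysis}, Reidel, Dordrecht, 1987.

\bibitem{Bo} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.

\bibitem{CG} D. Calaque and J. Grivaux, \emph{The Ext algebra of a quantized cycle}, J. \'Ec. polytech. Math. 6 (2019), 31--77.

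\bibitem{Gri} P. A. Griffiths, \emph{The extension problem in complex analysis II: embeddings with positive normal bundle}, Amer. J. Math. 88 (1966), 366--446.

\bibitem{G} J. Grivaux, \emph{The Hochschild--Kostant--Rosenberg isomorphism for quantized analytic cycles}, Int. Math. Res. Not. (2014), 865--913; arXiv:1109.0739. References are to the arXiv text.

\bibitem{H} R. Hartshorne, \emph{Ample vector bundles}, Publ. Math. IH\'ES 29 (1966), 63--94.

\bibitem{K} M. Kapranov, \emph{Noncommutative geometry based on commutator expansions}, J. Reine Angew. Math. 505 (1998), 73--118.

\bibitem{Ku} A. Kuznetsov, \emph{On K\"uchle varieties with Picard number greater than 1}, Izv. Math. 79 (2015), 698--709.

\bibitem{N} K. Nomizu, \emph{Invariant affine connections on homogeneous spaces}, Amer. J. Math. 76 (1954), 33--65.

\bibitem{PSP} P. Pragacz, V. Srinivas and V. Pati, \emph{Diagonal subschemes and vector bundles}, Pure Appl. Math. Q. 4 (2008), 1233--1278.

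\bibitem{Yu} S. Yu, \emph{Todd class via homotopy perturbation theory}, Adv. Math. 352 (2019), 297--325; arXiv:1510.07936.

\end{thebibliography}

\end{document}
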